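\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S^2}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Mc}{\mathcal M_{\rm c}}
\newcommand{\B}{\mathcal B}
\newcommand{\Bj}{\mathcal B_{\rm jet}}
\newcommand{\Be}{\mathcal B_{\rm el}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[The Rayleigh limit and the energy barrier]{The Rayleigh limit and the energy barrier for charged drops with Willmore energy}
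\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Rayleigh's model of a charged conducting drop, regularized by a Willmore term. We prove that the ball is a local minimizer exactly up to the Rayleigh charge, corrected by bending. For small bending rigidity we compute, with the sharp constant, the energy barrier which protects the ball among connected drops. Except in a narrow window below the threshold, every optimal way of crossing it passes through a sphere with a single straight jet.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Since Lord Rayleigh's paper of 1882 \cite{Ray}, a conducting drop $E\subset\R^3$ with charge $Q$ has been described by the energy
\[
P(E)+\frac{Q^2}{\Cp(E)},
\]
where $P$ is the perimeter and $\Cp$ the electrostatic capacity. Rayleigh found that, at fixed volume, a ball of radius $R$ is linearly stable as long as $Q^2<8\pi R^3$. Levitated drops do break up at this charge, by emitting thin jets \cite{Duft}. Yet the ball is not a local minimizer for any $Q>0$. This was discovered by Goldman, Novaga and Ruffini \cite{gnrI}, and Muratov and Novaga \cite{MurNov} showed that a single smooth and very thin protrusion already lowers the energy.

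Several remedies have been studied: geometric constraints \cite{gnrI,gnrII}, screening \cite{MurNov,DHV}, discrete charges \cite{MNZ}, and the addition of a Willmore term \cite{gnrW}. In the last case the ball is the global minimizer when $Q$ is below a non-explicit constant. Global minimality cannot account for Rayleigh's threshold, however. When the bending rigidity is small, it is lost at a vanishing fraction of the Rayleigh charge. In this model the observed drops can only be metastable.

An explanation of this kind was put forward in \cite[Section 4]{MurNov}. There the energy is estimated along a family of protrusions with a fixed microscopic radius, and is found to rise far above the thermal energy before it decreases. This gives an upper bound for the barrier, which Muratov and Novaga expected to be of the right order. Metastability needs a lower bound, valid for all shapes, and this was left open. In this paper we solve the corresponding problem for the model of \cite{gnrW}.

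\subsection{Notation and main results}
We write $A\les A'$ if $A\le CA'$ for a constant $C$, which is universal unless stated otherwise, and $A\sim A'$ if $A\les A'\les A$. The closed unit ball is $B$, and $B_r(x)$ denotes an open ball. A \emph{smooth set} is the closure of a bounded open set with smooth boundary. For $\lambda,Q\ge0$ the energy of \cite{gnrW}, in the Coulomb case, is
\[
\F_{\lambda,Q}(E)=\lambda P(E)+W(E)+\frac{Q^2}{\Cp(E)}.
\]
Here:
\begin{itemize}
\item $P(E)=\HH^2(\partial E)$;
\item $W(E)=\frac14\int_{\partial E}H^2$, where $H$ is the sum of the principal curvatures;
\item $\Cp$ is the Newtonian capacity, normalized by $\Cp(B)=1$.
\end{itemize}
Our first result identifies the range of local minimality.

\begin{theorem}\label{thm:local}
Let $\lambda\ge0$ and $R>0$. If
\[
Q^2<8\pi(\lambda R^3+3R),
\]
there is $\delta>0$ such that $\F_{\lambda,Q}(E)>\F_{\lambda,Q}(RB)$ for every smooth set $E\subset(R+\delta)B$ with $|E|=|RB|$ which is not a ball. If $Q^2\ge8\pi(\lambda R^3+3R)$, there are arbitrarily small smooth perturbations of $RB$ with the same volume and lower energy.
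\end{theorem}

The threshold is the one predicted by the second variation (see \cite{TD} for linear stability with bending). The point is that there is no restriction on the topology of $E$, on its slope or on its curvature.

We next let $\lambda>0$ and set
\[
\eps=(\lambda R^2)^{-1/2},\qquad X=\frac{Q^2}{8\pi\lambda R^3}.
\]
A macroscopic drop has small $\eps$. Rayleigh's limit is $X=1$, and the threshold of Theorem \ref{thm:local} is $X=1+3\eps^2$. Let $\M$ be the class of smooth sets of volume $|B|$, and $\Mc$ the subclass of those with connected boundary. For $E\in\M$ the quantities
\[
D_P=P(E)-4\pi,\qquad D_W=W(E)-4\pi,\qquad D_C=\Cp(E)-1
\]
are nonnegative. The rescaled excess energy is
\[
\E(E)=\eps^2\big(\F_{\lambda,Q}(RE)-\F_{\lambda,Q}(RB)\big)=D_P+\eps^2D_W-8\pi X\frac{D_C}{1+D_C}.
\]
For connected drops, the metastable range starts at $X\approx\frac12\eps|\log\eps|$.

\begin{proposition}\label{prop:global}
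Let $c>0$ and let $\eps$ be small enough, depending on $c$. If $c<1/2$ and $X\le c\,\eps|\log\eps|$, balls are the only minimizers of $\E$ in $\Mc$. If $c>1/2$ and $X\ge c\,\eps|\log\eps|$, they are not minimizers.
\end{proposition}

An \emph{escape path} is a family $(E_s)_{s\in[0,1]}$ in $\Mc$ with $E_0=B$ and $\E(E_1)<0$, such that $s\mapsto E_s$ is continuous in $L^1$ and $s\mapsto\partial E_s$ is continuous for the Hausdorff distance $d_H$. The genus may change along the path. The energy barrier is
\[
\B=\B(\eps,X)=\inf_{\text{escape paths}}\ \sup_{s\in[0,1]}\E(E_s).
\]
We shall use throughout the quantities
\begin{equation}\label{param}
L=\log\frac1{\eps X},\qquad \ell=\frac12\sqrt{\frac{\eps L}{X}},\qquad \mu=1+3\eps^2-X.
\end{equation}
The main theorem gives $\B$ in the metastable range, uniformly up to the threshold.

\begin{theorem}\label{thm:main}
Let $\eps\to0$ and let $X=X(\eps)$ satisfy $X<1+3\eps^2$ and $X/(\eps|\log\eps|)\to\infty$. Then
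\[
\B=(1+o(1))\min\{\Bj,\Be\},
\]
where
\[
\Bj=\frac{4\pi}3\eps\ell=\frac{2\pi}{3}\Big(\frac{\eps^3}{X}\log\frac1{\eps X}\Big)^{1/2},\qquad
\Be=\frac{392\pi}{135}\,(1+3\eps^2-X)^3 .
\]
Assume moreover that $\limsup\Bj/\Be<1$, and consider escape paths with $\sup_s\E(E_s)\le(1+o(1))\B$. Then each of them contains a set $E$ such that, after a rigid motion,
\begin{equation}\label{shape}
d_H\big(\partial E,\ \bS\cup\{te_3:1\le t\le1+\ell\}\big)=o(\ell).
\end{equation}
\end{theorem}

The value $\Bj$ is the cost of pulling out a jet of radius $\eps/2$, and $\Be$ is the cost of elongating the whole drop. The jet is cheaper unless $1-X\les\eps^{1/2}|\log\eps|^{1/6}$. In the original units the barrier is $\eps^{-2}\B$. For fixed $\lambda$ and $X$, and $R\to\infty$, it therefore grows like $\sqrt{R\log R}$ if $0<X<1$, whereas it vanishes if $X>1$. In this sense Rayleigh's limit is the sharp stability threshold for large drops.

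Both mechanisms are known at the level of trial shapes. The optimal radius is that of a membrane tube \cite{DJP}, and barriers for conducting needles in a field are estimated in \cite{Karpov,MurNov}. The constant $\frac{392\pi}{135}=4\pi\cdot\frac{98}{135}$ is the one found by Bohr and Wheeler \cite{BW} for nuclei; for the corresponding bifurcation of conducting drops see \cite{FonFri}. What is new in Theorem \ref{thm:main} is the lower bound, together with \eqref{shape}.

The proof in \cite{gnrW} uses that $W$ is close to $4\pi$. At the top of the jet barrier $W\sim\ell/\eps$ diverges, so there is no control on the topology and no good parametrization. We proceed as follows. By a penalization in the spirit of \cite{CicLeo,AFM} we extract from $E$ a nearly spherical core $F$. The thick part of $E\triangle F$ has a negligible effect on the capacity. On the thin part, the excess of perimeter and bending energy controls $\eps\int|H|$. A recent inequality of Topping \cite{Top} allows us to treat $\frac1{2\pi}\int|H|$ as a length, with no loss in the constant. We turn it into a bound on the volume of tubular neighborhoods, and then into a sharp bound on the capacity. The core is handled by a third order version of Fuglede's computation \cite{Fug}.

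\begin{remark}
The inclusion in Theorem \ref{thm:local} cannot be replaced by closeness in $L^1$: for $\lambda=0$ and $Q^2>8\pi$, adding a large spherical shell of very small volume lowers the energy. Connectedness cannot be dropped in Theorem \ref{thm:main}: a distant ball of radius $\eps$ costs $8\pi\eps^2$ and gains about $8\pi X\eps$. We do not prove that the level $\B$ is attained by a critical point.
\end{remark}

\section{Decomposition of a drop}

\subsection{Preliminaries on mean curvature}
For $E\in\M$ we write $\Sigma=\partial E$. We denote by $\nu$ the outer normal, by $A$ the second fundamental form, by $A^\circ$ its traceless part and by $K$ the Gauss curvature. The mean width $w(\Gamma)$ of a compact set $\Gamma$ is the average over $e\in\bS$ of $\max_\Gamma x\cdot e-\min_\Gamma x\cdot e$.

\begin{theorem}[{Topping \cite[Theorems 1.4 and 1.8]{Top}, see also \cite{Miura}}]\label{thm:top}
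If $\Gamma\subset\R^3$ is a smooth compact connected embedded surface, possibly with boundary, then
\begin{equation}\label{top}
\diam\Gamma\le2w(\Gamma)\le\frac1{2\pi}\int_\Gamma|H|+\frac12\HH^1(\partial\Gamma).
\end{equation}
\end{theorem}

By approximation from inside, $\partial\Gamma$ may have corners. Suppose that the components of $\Sigma$ enclose the volumes $r_j^3|B|$, so that $\sum r_j^3\ge1$. By \eqref{top} and Urysohn's inequality, $\int_\Sigma|H|\ge8\pi\sum r_j\ge8\pi$. Hence
\begin{equation}\label{Hexcess}
\int_\Sigma\Big(\frac{|H|}2-1\Big)^2\le D_W+D_P .
\end{equation}
Simon's monotonicity identity \cite[(1.2)]{Simon} gives, for every ball,
\begin{equation}\label{simon}
\frac{\HH^2(\Sigma\cap B_r(x))}{r^2}\le\frac{W(E)}4+\frac1{2r}\int_{\Sigma\cap B_r(x)}|H|.
\end{equation}
If $W(E)<2\pi^2$ then $\Sigma$ is a topological sphere \cite{MaNe}, and $\int_\Sigma|A^\circ|^2=2D_W$ by the Gauss--Bonnet formula. As in \cite{gnrW}, we use the following rigidity estimates.

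\begin{theorem}[De Lellis--M\"uller \cite{DLM1,DLM2}, R\"oger--Sch\"atzle \cite{RS}]\label{thm:dlm}
Let $E\in\M$ and assume that $\delta=\sqrt{2D_W}$ is small enough. Then $D_P\les\delta^2$ and $\|A-{\rm Id}\|_{L^2(\Sigma)}\les\delta$. Moreover, up to a translation, there is a conformal parametrization $\psi:\bS\to\Sigma$, with conformal factor $h$, such that $\|\psi-{\rm Id}\|_\infty+\|h-1\|_\infty\les\delta$.
\end{theorem}

\subsection{The core}
From here to the end of Section \ref{sec:core}, $E=E_n$ is a sequence in $\M$ with
\[
|E\triangle B|\to0 .
\]
We drop the index, and all statements are meant for $n$ large. A term $o(T)$ is bounded in absolute value by $\eta_nT$, with $\eta_n\to0$.

\begin{lemma}\label{lem:F}
There are $\Lambda\to\infty$ and minimizers $F$ of $P(F)+\Lambda|F\triangle E|$ which are compact sets bounded by radial graphs converging to $\bS$ in $C^{1,1/4}$. Set
\[
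G=P(E)-P(F),\qquad Z=E\triangle F .
\]
Then $\Lambda|Z|\le G$, and every Lipschitz function $\chi$ with values in $[0,1]$ and compact support in $\R^3\setminus\partial F$ satisfies
\begin{equation}\label{compare}
\int_\Sigma\chi-\int_Z|\nabla\chi|\le G .
\end{equation}
\end{lemma}

\begin{proof}
First fix $\Lambda>3$. Intersecting with a ball which contains $E$ increases neither term, so a minimizer exists. Comparison with $B$ gives
\[
P(F)+\Lambda|F\triangle B|\le4\pi+2\Lambda|E\triangle B|.
\]
Since $P(F)\ge P(F\cap B)\ge3|F\cap B|\ge4\pi-3|F\triangle B|$, we get $F\to B$ in $L^1$. Moreover $P(F)\le P(F')+\Lambda|F\triangle F'|$ for every $F'$. For such almost minimizers, $L^1$ convergence to $B$ implies convergence as radial graphs in $C^{1,\beta}$ for every $\beta<1/2$, see \cite{Maggi,CicLeo,AFM}. A diagonal argument allows $\Lambda$ to diverge slowly.

Comparison with $E$ gives $\Lambda|Z|\le G$. Finally let $v=(1-\chi)1_E+\chi1_F$. For $0<t<1$ the set $\{v>t\}$ lies between $E\cap F$ and $E\cup F$. By minimality its perimeter is at least $P(F)$. The coarea formula yields
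\[
P(F)\le|Dv|(\R^3)\le\int_\Sigma(1-\chi)+\int_Z|\nabla\chi|,
\]
which is \eqref{compare}.
\end{proof}

\subsection{The thin part}
Let $z$ be the signed distance to $\partial F$, positive outside $F$, and let $d=|z|$. We set $\theta=\Lambda^{-1/6}$, so that
\begin{equation}\label{theta}
\theta\to0\qquad\text{and}\qquad\theta^{-3}|Z|=o(G).
\end{equation}
A point $x\in\Sigma\setminus\partial F$ is called \emph{thin} if
\[
|Z\cap B_{d(x)/2}(x)|\le\theta^3d(x)^3,
\]
and \emph{thick} if the opposite weak inequality holds. We define
\[
S=\Sigma\cap\bigcup_{x\text{ thin}}B_{d(x)/100}(x),\qquad \sigma(U)=\frac1{2\pi}\int_{S\cap U}|H| ,
\]
and write $|\sigma|$ for the total mass of the measure $\sigma$. On a cylinder, $\sigma$ measures length.

We shall use the following covering several times. Let $N\subset\R^3\setminus\partial F$ be compact and let $0<c\le1/4$. Vitali's lemma gives finitely many points $x_i\in N$ such that, with $d_i=d(x_i)$, the balls $B_{cd_i/5}(x_i)$ are disjoint and the balls $B_{cd_i}(x_i)$ cover $\bigcup_{x\in N}B_{cd(x)/5}(x)$. If two of the balls $B^i=B_{d_i/2}(x_i)$ meet, their radii differ at most by a factor $3$. Hence the $B^i$ split into a bounded number of disjoint families, the bound depending only on $c$.

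\begin{lemma}\label{lem:S}
We have $\HH^2(S)\le(1+o(1))G$. If $D_W\to0$, there are no thin points.
\end{lemma}

\begin{proof}
Let $N$ be a finite set of thin points and apply the covering with $c=1/10$. Let $T_i\ge0$ be the supremum of the left-hand side of \eqref{compare} among the functions $\chi$ supported in $B^i$. Applying \eqref{compare} to each disjoint family we get $\sum T_i\les G$.

Set $V(r)=|Z\cap B_r(x_i)|$. For almost every $r<d_i/2$ we have $\HH^2(\Sigma\cap B_r(x_i))\le T_i+V'(r)$. The isoperimetric inequality then gives
\[
V^{2/3}\le T_i+2V' .
\]
Suppose that $V(d_i/10)^{2/3}>2T_i$. Then $(V^{1/3})'\ge1/12$ on $(d_i/10,d_i/2)$, so $V(d_i/2)\ge(d_i/30)^3$. This is impossible since $x_i$ is thin. Therefore $V(d_i/10)^{2/3}\le2T_i$ and, by thinness again,
\[
V(d_i/10)\le2\theta d_iT_i .
\]
Let $\chi$ be the maximum, over $x\in N$, of the piecewise linear radial cutoffs between $B_{d(x)/100}(x)$ and $B_{d(x)/50}(x)$. Then $|\nabla\chi|\les1/d$, and $\chi$ vanishes outside $\bigcup B_{d_i/10}(x_i)$. Thus $\int_Z|\nabla\chi|\les\theta G$, and \eqref{compare} gives $\int_\Sigma\chi\le(1+C\theta)G$. As $N$ is arbitrary, the first claim follows.

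Assume now that $D_W\to0$. Let $x\in\Sigma\setminus\partial F$ and $r=d(x)/2$. All estimates below are uniform in $x$. By Theorem \ref{thm:dlm} we have $r\to0$ and $\|H-2\|_{L^2}\to0$, so \eqref{simon} gives $\HH^2(\Sigma\cap B_r(x))\le(1+o(1))\pi r^2$. The map $\psi$ sends a geodesic disk of radius $(1-o(1))r$ centered at $\psi^{-1}(x)$ onto a set $D\subset\Sigma\cap B_r(x)$ of area $(1-o(1))\pi r^2$. Thus the rest of $\Sigma\cap B_r(x)$ has area $o(r^2)$. Since $\int_D|A|^2\to0$, the Poincar\'e inequality gives $\int_D|\nu-\bar\nu|^2=o(r^2)$ for some unit vector $\bar\nu$. With $\chi(y)=(1-|y-x|/r)_+$ we find
\[
r^2\les\Big|\int_\Sigma\chi\nu\Big|=\Big|\int_Z\nabla\chi\Big|\le\frac{|Z\cap B_r(x)|}{r}.
\]
Since $\theta\to0$, the point $x$ is not thin.
\end{proof}

\section{The capacity of the protrusions}

For a compact set $N$ disjoint from $F$ we consider the relative capacity
\[
\cp(N)=\inf\Big\{\frac1{4\pi}\int|\nabla v|^2:\ v\in{\rm Lip}_c(\R^3\setminus F),\ v\ge1\text{ on }N\Big\},
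\]
which is monotone and subadditive. For $t>0$ let $\Sigma_t=\Sigma\cap\{z\ge t\}$. It is the union of the compact sets $\Sigma_t'$ and $\Sigma_t''$ formed by its thin and by its thick points respectively.

\begin{lemma}\label{lem:layer}
We have
\[
\Cp(E)\le\Cp(F)+o(G)+(1+o(1))\int_0^12t\cp(\Sigma'_t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $u_F$ be the capacitary potential of $F$. Since $F\to B$ in $C^{1,1/4}$, Schauder estimates give $\sup|\nabla u_F|\to1$. Hence $1-u_F\le k\min(z_+,1)$ with $k=1+o(1)$.

Let $v_t$ be the potential associated with $\cp(\Sigma_t)$. It vanishes on $F$ and equals $1$ quasi everywhere on $\Sigma_t$. Outside $F$, $-\Delta v_t$ is a measure on $\Sigma_t$ of mass $4\pi\cp(\Sigma_t)$. Thus $\int\nabla v_s\cdot\nabla v_t=4\pi\cp(\Sigma_t)$ for $s\le t$, and $v=\int_0^1v_t\,dt$ satisfies
\[
\frac1{4\pi}\int|\nabla v|^2=\int_0^12t\cp(\Sigma_t)\,dt .
\]
We may assume that this is finite. Then $\int\nabla u_F\cdot\nabla v=0$, and the trace of $u_F+kv$ on $\Sigma$ is at least $1$. By Dirichlet's principle,
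\[
\Cp(E)\le\Cp(F)+k^2\int_0^12t\cp(\Sigma_t)\,dt .
\]
To estimate the thick part, apply the covering to $N=\Sigma''_t$ with $c=1/4$. This gives
\[
\cp(\Sigma_t'')\les\sum d_i\le\theta^{-3}\sum\frac{|Z\cap B^i|}{d_i^2}\les\theta^{-3}\int_{Z\cap\{d\ge t/2\}}d^{-2}.
\]
By Fubini's theorem and \eqref{theta}, $\int_0^1t\cp(\Sigma_t'')\,dt\les\theta^{-3}|Z|=o(G)$.
\end{proof}

We now let also $\eps$ and $X$ depend on $n$, in such a way that
\begin{equation}\label{hyp}
\eps\to0,\qquad0<X<1+3\eps^2,\qquad\ell\text{ is bounded}.
\end{equation}
From \eqref{param} we then have
\begin{equation}\label{rel}
L\to\infty,\qquad\frac{8\pi X}L=\frac{2\pi\eps}{\ell^2},\qquad2\log\frac\ell\eps=L+\log\frac L4 .
\end{equation}
The next lemma is the key estimate. Its second part uses a function of the distance as a test function, as in \cite{PS}. The bound on tubes is the analogue of a known one for continua of finite length, see \cite{MoTi}.

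\begin{lemma}\label{lem:thin}
For every $t>0$,
\begin{equation}\label{rough}
\cp(\Sigma_t')\les|\sigma|+\frac Gt .
\end{equation}
If $E\in\Mc$ and \eqref{hyp} holds then, uniformly for $\ell/L\le t\le1$,
\begin{equation}\label{sharp}
\cp(\Sigma_t')\le\frac{1+o(1)}L\,m_t,\qquad\text{where}\quad m_t=\sigma\big(\{z>(1-2/L)t\}\big)+\frac{CG}{\eps L}.
\end{equation}
\end{lemma}

\begin{proof}
Apply the covering to $N=\Sigma'_t$ with $c=1/200$. By the coarea formula and Sard's theorem there is $r_i\in(d_i/200,d_i/100)$ such that $\partial B_{r_i}(x_i)$ cuts $\Sigma$ transversally, along curves of total length $\les\HH^2(S\cap B^i)/d_i$. Each component $\Gamma$ of $\Sigma\cap\overline{B_{r_i}(x_i)}$ lies in $S$. Its distance to $F$ exceeds $2\diam\Gamma$, so $\cp(\Gamma)\les\diam\Gamma$. Summing \eqref{top} over $\Gamma$ and $i$, and using Lemma \ref{lem:S}, we get \eqref{rough}.

For \eqref{sharp} we use the four scales
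\[
s=\eps L,\qquad r_1=\eps L^2,\qquad r_2=t/L^2,\qquad\rho=t/L .
\]
By \eqref{rel} they are in increasing order, and $\log(r_2/r_1)\ge(1-o(1))L/2$.

\emph{Step 1: cutting into pieces.} Averaging over translations, we find a cubic grid of side $s$, in general position with respect to $\Sigma$, whose faces cut $S$ along curves of total length $\les\HH^2(S)/s\les G/s$. Let $U$ be the union of the closed cubes at distance at most $\rho$ from $\Sigma'_t$. Every point of $U$ is at distance less than $2\rho\le t/100$ from $\Sigma_t'$. Hence $\Sigma\cap U\subset S\cap\{z>t-2\rho\}$. Call \emph{piece} a component of the intersection of $\Sigma$ with one of these cubes. By \eqref{top},
\begin{equation}\label{pieces}
\sum_{\text{pieces}}\diam\Gamma\le\sum_{\text{pieces}}2w(\Gamma)\le m_t .
\end{equation}
Consider the components of $\Sigma\cap U$ which meet $\Sigma_t'$. Since $\Sigma$ is connected and $\diam\Sigma\ge2$, each of them has diameter at least $\rho$. By \eqref{pieces} there are at most $m_t/\rho$ of them.

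\emph{Step 2: the volume of tubes.} The convex hull of a piece $\Gamma$ has area $\les s\,w(\Gamma)$ and volume $\les s^2w(\Gamma)$. Steiner's formula gives, for $r\ge s$,
\[
|\Gamma+B_r(0)|\le\frac{4\pi}3r^3+2\pi w(\Gamma)r^2\Big(1+\frac{Cs}r\Big).
\]
In each component, order the pieces so that every piece but the first meets an earlier one. The neighborhoods of two pieces which meet share a ball of radius $r$. Thus the term $\frac{4\pi}3r^3$ has to be counted only once per component. For $r_1\le r\le r_2$ we obtain
\[
V(r):=|\Sigma_t'+B_r(0)|\le\frac{4\pi}3r^3\frac{m_t}\rho+\pi m_tr^2\Big(1+\frac{Cs}r\Big)\le\Big(1+\frac CL\Big)\pi m_tr^2 .
\]

\emph{Step 3: the test function.} Set $J=\log(r_2/r_1)$, and let $v$ be the truncation between $0$ and $1$ of $J^{-1}\log(r_2/\dist(\cdot,\Sigma'_t))$. It is supported outside $F$, and
\[
\int|\nabla v|^2=\frac1{J^2}\int_{r_1}^{r_2}\frac{dV(r)}{r^2}\le\frac1{J^2}\Big(\frac{V(r_2)}{r_2^2}+2\int_{r_1}^{r_2}\frac{V(r)}{r^3}\,dr\Big)\le(1+o(1))\frac{2\pi m_t}J .
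\]
Since $J\ge(1-o(1))L/2$, this proves \eqref{sharp}.
\end{proof}

\begin{proposition}\label{prop:cap}
Assume that $E\in\Mc$, that \eqref{hyp} holds and that $\min(z,1)\le\ell$ on $\Sigma$. Then
\[
8\pi X\big(\Cp(E)-\Cp(F)\big)\le I+o(G+\eps|\sigma|),\qquad\text{where}\quad I=\frac{2\pi\eps}{\ell^2}\int\min(z_+,1)^2\,d\sigma .
\]
\end{proposition}

\begin{proof}
We estimate $8\pi X$ times the integral in Lemma \ref{lem:layer}, in which only $t\le\min(\ell,1)$ contributes. By \eqref{rough}, the contribution of $t\le\ell/L$ is
\[
\les X\Big(\frac{\ell^2}{L^2}|\sigma|+\frac\ell LG\Big)=o(\eps|\sigma|+G).
\]
For the other values of $t$ we use \eqref{sharp} and \eqref{rel}. By Fubini's theorem, the first term of $m_t$ contributes at most $(1+o(1))I\le I+o(\eps|\sigma|)$. The second contributes $O(G/L)$.
\end{proof}

\section{The energy of the core}\label{sec:core}

Write $F=x_0+\varrho\hat F$, where $\hat F$ has volume $|B|$ and barycenter $0$. Then $x_0\to0$ and $|\varrho-1|\les|Z|$. In particular the perimeters and the capacities of $F$ and $\hat F$ differ by $o(G)$. We have
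\[
\partial\hat F=\{(1+a(\omega))\omega:\omega\in\bS\},\qquad a\to0\text{ in }C^1 .
\]
Let $a_k$ be the projection of $a$ on the spherical harmonics of degree $k$, and let $\|\cdot\|$ be the norm of $L^2(\bS)$. We set
\[
p=a_2,\qquad b=a-p,\qquad\Theta=\sum_{k\ge3}k^2\|a_k\|^2 .
\]
The constraints on the volume and the barycenter give $\|a_0\|+\|a_1\|\les\|a\|^2$. Hence
\begin{equation}\label{b}
\|b\|^2_{H^1}\les\Theta+\|p\|^4 .
\end{equation}

\begin{lemma}\label{lem:fuglede}
Up to errors $o(\|p\|^3+\Theta)$,
\begin{align}
P(\hat F)-4\pi&=2\|p\|^2-\frac23\int_{\bS}p^3+\frac12\sum_{k\ge3}(k-1)(k+2)\|a_k\|^2,\label{expP}\\
4\pi(\Cp(\hat F)-1)&\le\|p\|^2+\frac23\int_{\bS}p^3+\sum_{k\ge3}(k-1)\|a_k\|^2,\label{expC}
\end{align}
with equality in \eqref{expC} if $\Theta=0$. In particular,
\begin{equation}\label{DP}
D_P\sim G+\|a\|_{H^1}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to $o(\|p\|^3+\Theta)$. Notice that $\|p\|^2\|b\|_{H^1}\le\|p\|^{7/2}+\|p\|^{1/2}\|b\|_{H^1}^2\simeq0$. By \eqref{b}, the integral of any monomial of degree at least three in $p,\nabla p,b,\nabla b$ is therefore negligible, unless it is cubic in $p,\nabla p$ alone.

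The volume constraint is $\int(a+a^2+a^3/3)=0$, and the area element is $(1+a)^2+\frac12|\nabla a|^2+O(|\nabla a|^4)$. This gives \eqref{expP}, and \eqref{DP} follows since $D_P=G+P(F)-4\pi$.

Let $u$ be the capacitary potential of $\hat F$, and let $U(r\omega)=r^{-1}+p(\omega)r^{-3}$. The function $U$ is harmonic away from the origin and has flux $4\pi$. Hence $\int_{\hat F^c}\nabla u\cdot\nabla U=4\pi$, and
\begin{equation}\label{capid}
4\pi\Cp(\hat F)=8\pi-\int_{\hat F^c}|\nabla U|^2+\int_{\hat F^c}|\nabla(u-U)|^2 .
\end{equation}
Using the volume constraint, $\int|\nabla p|^2=6\int p^2$ and $\int p|\nabla p|^2=3\int p^3$, we compute
\begin{align*}
\int_{\hat F^c}|\nabla U|^2&=\int_{\bS}\frac1{1+a}+\frac{2p}{(1+a)^3}+\frac{9p^2+|\nabla p|^2}{5(1+a)^5}\\
&\simeq\Big(4\pi+2\|a\|^2-\frac23\int p^3\Big)+\Big(-6\|p\|^2+12\int p^3\Big)+\Big(3\|p\|^2-12\int p^3\Big)\\
&=4\pi-\|p\|^2+2\|b\|^2-\frac23\int p^3 .
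\end{align*}
The boundary value of $u-U$, as a function of $\omega$, is $g=1-(1+a)^{-1}-p(1+a)^{-3}$. It satisfies $\|g-b\|_{H^1}\les\|p\|^2+o(\|b\|_{H^1})$. Extend $g$ harmonically outside $B$, and compose with the map $r\omega\mapsto r\omega/(1+a(\omega))$, whose bi-Lipschitz constant tends to $1$. Dirichlet's principle gives
\[
0\le\int_{\hat F^c}|\nabla(u-U)|^2\le(1+o(1))\sum_k(k+1)\|g_k\|^2\simeq\sum_{k\ge3}(k+1)\|a_k\|^2 .
\]
We conclude by \eqref{capid}.
\end{proof}

The next lemma bounds the low frequencies of the core by the Willmore energy of $E$ itself.

\begin{lemma}\label{lem:willmore}
If $D_W\to0$ then, for every fixed $N\ge2$,
\begin{equation}\label{lowW}
\frac14\sum_{k=2}^N(k-1)k(k+1)(k+2)\|a_k\|^2\le D_W+C_ND_W^{3/2}.
\end{equation}
Without any assumption on $D_W$ we have
\begin{equation}\label{lowWp}
D_W\ge6\|p\|^2-C\|p\|^3 .
\end{equation}
\end{lemma}

\begin{proof}
We translate so that $x_0=0$, and let constants depend on $N$. Let $\delta^2=2D_W=\int_\Sigma|A^\circ|^2$. By Theorem \ref{thm:dlm} and \eqref{DP},
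\[
D_P+\|a\|^2+|E\triangle\hat F|\les\delta^2 .
\]
Let $Y$ be a spherical harmonic of degree $k\in[2,N]$ with $\|Y\|=1$, and let $\nabla_\circ^2Y$ be its traceless Hessian. The field $(\nabla Y)(\nu)$ is tangent to $\Sigma$ and has divergence $A:(\nabla^2Y)(\nu)$. Moreover $H=1+K-\det(A-{\rm Id})$, and $\int_\Sigma KY(\nu)=\int_{\bS}Y=0$ since the Gauss map has degree one. Therefore
\begin{equation}\label{dual}
\int_\Sigma A^\circ:(\nabla^2_\circ Y)(\nu)=\frac{k(k+1)}2\int_\Sigma HY(\nu)=\frac{k(k+1)}2\int_\Sigma Y(\nu)+O(\delta^2).
\end{equation}
Set $\hat x=x/|x|$ and $\Phi(x)=|x|Y(\hat x)$, so that $\Delta\Phi=-(k-1)(k+2)Y(\hat x)/|x|$. Let $\chi$ be a cutoff which vanishes near $0$ and equals $1$ for $|x|\ge1/2$. By Taylor's formula,
\[
|Y(\nu)-\chi\nabla\Phi\cdot\nu|\les1-\chi\hat x\cdot\nu .
\]
The fields $\chi\hat x$ and $\chi\nabla\Phi$ have bounded divergence, so their fluxes through $\Sigma$ and $\partial\hat F$ differ by $O(\delta^2)$. Hence
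\[
\int_\Sigma(1-\chi\hat x\cdot\nu)=P(E)-\int_{\bS}(1+a)^2+O(\delta^2)=O(\delta^2)
\]
and
\begin{equation}\label{Ynu}
\int_\Sigma Y(\nu)=\int(1_{\hat F}-1_B)\Delta\Phi+O(\delta^2)=-(k-1)(k+2)\int_{\bS}aY+O(\delta^2).
\end{equation}
Let $T=\nabla^2_\circ\sum_{k=2}^Na_k$, so that $\frac12\|T\|^2$ is the left-hand side of \eqref{lowW}. By \eqref{dual} and \eqref{Ynu},
\[
\|T\|^2=-\int_\Sigma A^\circ:T(\nu)+O(\delta^2\|T\|).
\]
Since $\int_\Sigma K|T(\nu)|^2=\|T\|^2$ and $\int_\Sigma|K-1|\les\delta$, we have $\int_\Sigma|T(\nu)|^2\le(1+C\delta)\|T\|^2$. The Cauchy--Schwarz inequality gives $\|T\|\le\delta+C\delta^2$, which is \eqref{lowW}.

For \eqref{lowWp} we need only consider the indices for which $D_W\le6\|p\|^2$. Along them $D_W\to0$, and \eqref{lowW} applies with $N=2$.
\end{proof}

\section{Proof of the main results}

\subsection{Two families of competitors}
A harmonic of degree two is of the form $p(\omega)=M\omega\cdot\omega$, with $M$ symmetric and traceless. We have $\int p^2=\frac{8\pi}{15}{\rm Tr}M^2$, $\int p^3=\frac{32\pi}{105}{\rm Tr}M^3$ and $6({\rm Tr}M^3)^2\le({\rm Tr}M^2)^3$. Thus
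\[
\int_{\bS}p^3\le\kappa\|p\|^3,\qquad\kappa=\frac17\sqrt{\frac5\pi},
\]
with equality for the positive multiples of $3\omega_3^2-1$. For $\mu>0$ we set
\[
f(y)=2\mu y^2-2\kappa y^3,\qquad y_*=\frac{2\mu}{3\kappa}.
\]
Then $\max_{y\ge0}f=f(y_*)=\frac{8\mu^3}{27\kappa^2}=\Be$ and $f(2y_*)=-4\Be$.

\begin{lemma}\label{lem:elong}
There is a smooth family $E^y\in\Mc$, defined for small $y\ge0$, with $E^0=B$ and, up to errors $o(y^3)$,
\[
D_P=2y^2-\frac23\kappa y^3,\qquad4\pi D_C=y^2+\frac23\kappa y^3,\qquad D_W=6y^2-6\kappa y^3 .
\]
\end{lemma}

\begin{proof}
Let $p$ be the positive multiple of $3\omega_3^2-1$ with $\|p\|=y$. Take the radial graph of $1+a$, where $a=p+a_0$ and the constant $a_0=O(y^2)$ fixes the volume. The computation of Lemma \ref{lem:fuglede} gives $D_P$ and $D_C$.

By conformal invariance, the Willmore energy of the radial graph of $e^{\varphi}$ is an even function of $\varphi$. Hence for small $\varphi$ it equals
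\[
4\pi+\frac12\int_\Sigma|A^\circ|^2=4\pi+\frac14\sum_k(k-1)k(k+1)(k+2)\|\varphi_k\|^2+O(\|\varphi\|_{C^2}^4).
\]
Inserting $\varphi=\log(1+a)=p+a_0-p^2/2+O(y^3)$ gives $D_W$.
\end{proof}

\begin{lemma}\label{lem:jet}
Assume \eqref{hyp} and fix $M>0$. There is a smooth family $(E_t)_{0\le t\le M\ell}$ in $\Mc$ with $E_0=B$ and, uniformly in $t$,
\[
\E(E_t)\le2\pi\eps\int_0^t\Big(1-\frac{s^2}{(1+s)^2\ell^2}\Big)ds+o(\eps\ell).
\]
\end{lemma}

\begin{proof}
Write $x=(x',x_3)$. Fix a smooth deformation $(N_T)_{T\ge0}$ of the half-space $N_0=\{x_3\le0\}$, with $N_T\supset N_0$, which grows a finger inside $\{|x'|\le1\}$. We require that for $T\ge2$ the finger consists of a fixed base, the cylinder $\{|x'|\le1/2,\ 1\le x_3\le T\}$ and a translate of a fixed cap. Let $\Psi(x)=(x',x_3+\sqrt{1-|x'|^2})$ and
\[
\tilde E_t=B\cup\Psi\big(\eps(N_{t/\eps}\setminus N_0)\big).
\]
With constants depending on $M$, we have
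\[
P(\tilde E_t)=4\pi+\pi\eps t+O(\eps^2),\qquad\eps^2W(\tilde E_t)=\pi\eps t+O(\eps^2),\qquad|\tilde E_t|=|B|+O(\eps^2\ell).
\]
Let $\zeta(s)=s/(1+s)$. On the cylinder $\{|x'|=\eps/2,\ x_3=1+s,\ \eps\le s\le t-\eps\}$, which may be empty, consider the rotation invariant measure $m$ with mass $\zeta(s)/L$ per unit length. Put $J=\int\zeta^2\,ds$, over the same range of $s$. By \eqref{rel},
\[
\int_{-t}^t\frac1{2\pi}\int_0^{2\pi}\frac{d\phi\,ds}{\sqrt{s^2+\eps^2\sin^2(\phi/2)}}\le2\log\frac\ell\eps+C=(1+o(1))L .
\]
By Young's inequality, the energy $\mathcal I(m)=\iint|x-y|^{-1}dm\,dm$ is at most $(1+o(1))J/L$. Recall that $\Cp(\tilde E_t)\ge2|m'|-\mathcal I(m')$ for every measure $m'$ on $\tilde E_t$. Taking for $m'$ the sum of $m$ and the equilibrium measure of $B$, we get
\[
\Cp(\tilde E_t)\ge1+2\int\Big(1-\frac1{|x|}\Big)dm-\mathcal I(m)\ge1+(1-o(1))\frac JL .
\]
Here $J/L\to0$ and $J=\int_0^t\zeta^2+O(\eps\ell^2)$. Let $E_t$ be the dilate of $\tilde E_t$ with volume $|B|$. The dilation changes the energy by $O(\eps^2\ell)$. The claim follows from \eqref{rel}, since $\eps=o(\ell)$.
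\end{proof}

\subsection{Local minimality}
\begin{proof}[Proof of Theorem \ref{thm:local}]
By scaling we take $R=1$. Lemma \ref{lem:elong} gives
\[
\F_{\lambda,Q}(E^y)-\F_{\lambda,Q}(B)=\Big(2\lambda+6-\frac{Q^2}{4\pi}\Big)y^2-\Big(\frac{2\lambda}3+6+\frac{Q^2}{6\pi}\Big)\kappa y^3+o(y^3),
\]
which proves the second statement.

Let now $Q^2<8\pi(\lambda+3)$. Suppose that there are sets $E=E_n\in\M$, not balls, with $E\subset(1+1/n)B$ and $\F_{\lambda,Q}(E)\le\F_{\lambda,Q}(B)$. Then $|E\triangle B|\to0$, $D_W>0$ and
\begin{equation}\label{absurd}
\lambda D_P+D_W\le Q^2D_C\to0 .
\end{equation}
By Theorem \ref{thm:dlm} and \eqref{DP}, $G+\|a\|_{H^1}^2\les D_W$. By Lemma \ref{lem:S} there are no thin points. Setting $\Xi=\sum_{k\ge2}(k-1)\|a_k\|^2$, we get from Lemmas \ref{lem:layer} and \ref{lem:fuglede}
\[
4\pi D_C\le\Xi+o(D_W),\qquad2\Xi\le D_P+o(D_W).
\]
The terms of $\Xi$ with $k>N$ add up to at most $CD_W/N$. Using \eqref{lowW} and then letting $N\to\infty$, we find $6\Xi\le(1+o(1))D_W$. Altogether,
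\[
8\pi(\lambda+3)D_C\le(1+o(1))(\lambda D_P+D_W).
\]
This contradicts \eqref{absurd}.
\end{proof}

\subsection{The lower bound}
We now combine the estimates on the core and on the protrusions.

\begin{proposition}\label{prop:lower}
Assume \eqref{hyp}. Let $E\in\Mc$ satisfy $|E\triangle B|\to0$ and $\min(z,1)\le\ell$ on $\Sigma$. Set $G_\eps=G+\eps^2(D_W-6\|p\|^2)_+$, and let $I$ be as in Proposition \ref{prop:cap}. Then
\begin{equation}\label{length}
2\pi\eps|\sigma|\le(1+o(1))G_\eps
\end{equation}
and, for a universal $c_0>0$,
\begin{equation}\label{lower}
\E(E)\ge(1-o(1))G_\eps-I+f(\|p\|)-o(\|p\|^3)+c_0\Theta .
\end{equation}
\end{proposition}

\begin{proof}
To prove \eqref{length} we may pass to a subsequence. If $D_W\to0$, then $\sigma=0$ by Lemma \ref{lem:S}. Assume instead that $D_W$ stays away from zero. We integrate over $S$ the inequality
\[
\eps|H|\le1+2\eps+\eps^2\Big(\frac{|H|}2-1\Big)^2 .
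\]
By Lemma \ref{lem:S} and \eqref{Hexcess}, this gives $2\pi\eps|\sigma|\le(1+o(1))G+\eps^2(D_W+D_P)$. Since $\|p\|^2=o(D_W)$ and $D_P\le G+o(D_W)$, \eqref{length} follows.

Next,
\[
\E(E)\ge G+\eps^2D_W+\big[P(F)-4\pi-8\pi X(\Cp(F)-1)\big]-8\pi X\big(\Cp(E)-\Cp(F)\big).
\]
By \eqref{lowWp}, $G+\eps^2D_W\ge G_\eps+6\eps^2\|p\|^2-o(\|p\|^3)$. By Lemma \ref{lem:fuglede}, the square bracket is at least
\[
2(1-X)\|p\|^2-\frac23(1+2X)\kappa\|p\|^3+\frac12\sum_{k\ge3}(k-1)(k+2-4X)\|a_k\|^2-o(\|p\|^3+\Theta+G).
\]
Since $X\le1+o(1)$, the sum is $\ges\Theta$ and $\frac23(1+2X)\le2+o(1)$. We conclude by Proposition \ref{prop:cap} and \eqref{length}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Since $\E$ is nonincreasing in $X$, we may take $X=c\,\eps|\log\eps|$. Then $\ell^2\to1/(2c)$ as $\eps\to0$. If $c>1/2$, Lemma \ref{lem:jet} with $M$ large gives a set of negative energy.

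Let $c<1/2$, and consider a sequence $\eps\to0$ and sets $E\in\Mc$ with $\E(E)\le0$. Then $D_P\le8\pi X\to0$. By \cite{FMP}, $|E\triangle B|\to0$ after translations, so Proposition \ref{prop:lower} applies. We have $I\le(2c+o(1))G_\eps$ and $\mu\to1$. Thus \eqref{lower} forces $G=\|p\|=\Theta=0$. Hence $E=F$, and $F$ is a ball by \eqref{b}.
\end{proof}

\subsection{The energy barrier}
Let $\bar x$ be the barycenter of $E\in\M$. We define
\[
\osc(E)=\min\big\{r_+-r_-:\ r_-\ge0,\ B_{r_-}(\bar x)\subset E\subset\overline{B_{r_+}(\bar x)}\big\},\qquad q(E)=\max_Y\int_EY(x-\bar x)\,dx,
\]
where $Y$ ranges over the homogeneous harmonic polynomials of degree two with $\|Y\|=1$. Both quantities vanish on balls and are continuous along escape paths.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue along a sequence $\eps\to0$ and pass to subsequences freely. The assumptions imply \eqref{hyp} with $\ell\to0$. Moreover, by \eqref{rel},
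\begin{equation}\label{cube}
\eps\ell=o(\ell^3).
\end{equation}

\emph{Step 1: the upper bound.} Lemma \ref{lem:jet} with $M=2$ gives
\[
\E(E_t)\le2\pi\eps\Big(t-\frac{t^3}{3\ell^2}\Big)+o(\eps\ell).
\]
The right-hand side is negative at $t=2\ell$, and its maximum is $(1+o(1))\Bj$. If $\Be\le\Bj$ then $\mu\to0$, and Lemma \ref{lem:elong} gives $\E(E^y)=f(y)+o(\mu^3)$ for $0\le y\le2y_*$. This is an escape path with maximal energy $(1+o(1))\Be$.

\emph{Step 2: coercivity in a well.} Fix $\tau\in(0,1)$. In Steps 2 and 3 constants may depend on $\tau$. Let
\[
\mathcal U_\tau=\{E\in\Mc:\ \osc(E)\le\tau\ell,\ q(E)\le y_*\}.
\]
Consider any sequence $E\in\mathcal U_\tau$, translated so that $\bar x=0$, and let $r_-\le1\le r_+$ be the optimal radii. Clearly $|E\triangle B|\to0$. We claim that
\[
B_{r_-}(0)\subset F\subset\overline{B_{r_+}(0)}.
\]
The second inclusion follows by comparing $F$ with $F\cap B_{r_+}(0)$. For the first one, write $B'=B_{r_-}(0)$. Then
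\[
P(F\cup B')\le P(F)+P(B')-P(F\cap B')\le P(F)+\frac3{r_-}|B'\setminus F|,
\]
while replacing $F$ by $F\cup B'$ lowers the penalization by $\Lambda|B'\setminus F|$. Since $\Lambda\to\infty$, the claim follows. In particular $|z|\le\tau\ell$ on $\Sigma$. Thus Proposition \ref{prop:lower} applies, and $I\le(\tau^2+o(1))G_\eps$.

Since $E$ and $F$ are uniformly bounded, $|x_0|+|E\triangle\hat F|\les|Z|$. Also $\int_{\hat F}Y=\int_{\bS}aY+O(\|a\|^2)$. Writing $q=q(E)$, we deduce
\begin{equation}\label{pq}
\|p\|=(1+o(1))q+O(\Theta+|Z|).
\end{equation}
All these quantities tend to zero. Hence $\|p\|^j=(1+o(1))q^j+o(\Theta+G)$ for $j=2,3$. Moreover $q\le y_*$ gives $f(q)\ge\frac23\mu q^2\ges q^3$. All the errors in \eqref{lower} can therefore be absorbed, and we get
\begin{equation}\label{well}
\E(E)\ge(1-o(1))\big(G_\eps-I+f(q)+c_0\Theta\big)\ges G_\eps+q^3+\Theta .
\end{equation}
Together with \eqref{length}, this also gives
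\begin{equation}\label{well2}
\E(E)\ge(1-o(1))\,2\pi\eps\int\Big(1-\frac{z_+^2}{\ell^2}\Big)d\sigma .
\end{equation}

As the sequence was arbitrary, $\E\ge0$ on $\mathcal U_\tau$ for small $\eps$. Every escape path must then leave $\mathcal U_\tau$. It thus contains a set $E\in\mathcal U_\tau$ with $q(E)=y_*$ or $\osc(E)=\tau\ell$. In the first case \eqref{well} gives $\E(E)\ge(1-o(1))\Be$.

\emph{Step 3: the case $\osc(E)=\tau\ell$.} We may assume that $\E(E)\le2\Bj$. By \eqref{well} and \eqref{cube},
\[
G_\eps+q^3+\Theta\les\eps\ell=o(\ell^3).
\]
Then \eqref{pq} and \eqref{b} give $\|p\|=o(\ell)$ and $\|b\|^2_{H^1}=o(\ell^3)$. By the Sobolev embedding,
\[
\|b\|_\infty\les\|b\|_{W^{1,3}}\les\|b\|_{H^1}^{2/3}\|b\|_{C^1}^{1/3}=o(\ell).
\]
Since also $|x_0|+|\varrho-1|=o(\ell)$, we have $z=|x|-1+o(\ell)$ uniformly. A thick point satisfies $d^3\le\theta^{-3}|Z|=o(\ell^3)$. Therefore, for every fixed $\eta>0$,
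\begin{equation}\label{inS}
\Sigma\cap\big\{\big||x|-1\big|\ge\eta\ell\big\}\subset S,\qquad\text{while}\quad\HH^2(S)=o(\ell^3).
\end{equation}
We may assume that $|r_\pm-1|/\ell\to\tau_\pm$, where $\tau_++\tau_-=\tau$. By \eqref{length}, $|\sigma|\les\ell$. We may thus also assume that the images of $\sigma/\ell$ under the maps $z/\ell$ converge weakly to a measure $m$ on $[-\tau,\tau]$.

Let $[t_1,t_2]\subset(-\tau_-,\tau_+)\setminus\{0\}$. By \eqref{inS} and the coarea formula, there are two spheres of radii $1+(t_i+o(1))\ell$ which cut $\Sigma$ transversally along curves of total length $o(\ell)$. The surface $\Sigma$ is connected and meets both spheres $\{|x|=r_\pm\}$. Hence some component of its part in the closed shell between the two cuts joins them. Applying \eqref{top} to this component, we get $m([t_1,t_2])\ge t_2-t_1$. So $m$ dominates the Lebesgue measure of $[-\tau_-,\tau_+]$, and its mass $|m|$ is at least $\tau$. By \eqref{well2},
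\begin{equation}\label{limit}
\liminf\frac{\E(E)}{2\pi\eps\ell}\ge\int(1-t_+^2)\,dm\ge\tau-\frac{\tau_+^3}3+(1-\tau^2)(|m|-\tau)\ge\tau-\frac{\tau^3}3 .
\end{equation}
We have shown that
\[
\B\ge(1-o(1))\min\Big\{\frac{3\tau-\tau^3}2\,\Bj,\ \Be\Big\}.
\]
Letting $\tau\to1$ and recalling Step 1, we obtain the formula for $\B$.

\emph{Step 4: the shape.} Let $\tau=1-\gamma$ with $\gamma$ small. Under the assumptions of the last statement, the set $E$ found in Step 2 has energy at most $(1+o(1))\Bj$. It cannot satisfy $q(E)=y_*$, since $\limsup\Bj/\Be<1$. So Step 3 applies, and the left-hand side of \eqref{limit} is at most $2/3\le\tau-\tau^3/3+\gamma^2$. It follows, with constants now independent of $\gamma$, that
\[
|m|\le1,\qquad\tau_-\les\gamma^2 .
\]
By \eqref{inS} there is $t\in(\gamma,2\gamma)$ such that the sphere of radius $1+t\ell$ cuts $\Sigma$ transversally along curves of length $o(\ell)$. Every component $\Gamma$ of $\Sigma\cap\{|x|\ge1+t\ell\}$ meets this sphere, and \eqref{top} gives
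\[
\sum_\Gamma2w(\Gamma)\le(1+o(1))\ell .
\]
One component $\Gamma_0$ contains points $y_0,y_1$ with $|y_0|=1+t\ell$ and $|y_1|=r_+$. Then
\[
(1-C\gamma)\ell\le|y_1|-|y_0|\le|y_1-y_0|\le2w(\Gamma_0)\le(1+o(1))\ell .
\]
Hence the other components have diameter $\les\gamma\ell$, and $\Sigma\setminus\Gamma_0$ lies within distance $C\gamma\ell$ of $\bS$. The same inequalities show that the segment $[y_0,y_1]$ is at Hausdorff distance $\les\sqrt\gamma\,\ell$ from a radial segment of length $\ell$ starting on $\bS$.

The mean width of a triangle is a quarter of its perimeter. So every $y\in\Gamma_0$ satisfies $|y-y_0|+|y-y_1|\le(1+C\gamma)\ell$, and lies within distance $C\sqrt\gamma\,\ell$ of $[y_0,y_1]$. Conversely, $\Gamma_0$ is connected and $\Sigma$ meets every ray from the origin. Thus every point of the sphere and of the segment is within distance $C\sqrt\gamma\,\ell$ of $\Sigma$. A diagonal argument as $\gamma\to0$ proves \eqref{shape}.
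\end{proof}

\end{document}
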